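\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\ii{\mathrm i}
\def\Ec{\mathcal E}
\def\Tc{\mathcal T}
\def\As{\mathsf A}
\def\Bs{\mathsf B}
\def\bt{{\boldsymbol\tau}}
\def\bl{{\mathbf l}}
\def\bk{{\mathbf k}}
\def\ev{\operatorname{ev}}
\def\Re{\operatorname{Re}}
\def\alg#1{{\langle #1\rangle}}

\begin{document}

\title[Hypergeometric functions of matrix argument at infinity]
{Connection formula and asymptotics for hypergeometric functions of matrix argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Jack polynomial, matrix argument, Stokes phenomenon, Cherednik operator}
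\subjclass[2020]{33C67, 33C70, 34M40, 41A60}

\begin{abstract}
We determine the behaviour at infinity of the hypergeometric function ${}_pF_q$
of $n\times n$ matrix argument for all $p\le q$ and every positive Jack parameter.
This function satisfies a holonomic system of rank $(q+1)^n$. We construct bases
of solutions with prescribed asymptotics at infinity. Each coefficient connecting
them with the series solutions at the origin is an explicit product of $n$
classical connection coefficients. This gives the full expansion of ${}_pF_q$,
including exponentially small terms, in every complex direction with distinct
nonzero eigenvalues. In the sector where one exponential dominates, the expansion
remains uniform when eigenvalues coincide or grow at different rates.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The expansion at infinity of the classical function ${}_pF_q$, $p\le q$, goes
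back to Barnes, Wright and Meijer, see \cite{Me,Br,Lu}. Its Stokes matrices
are computed in \cite{DM,Co}. We consider the same problem for the
hypergeometric function of matrix argument. This function was introduced by Herz
\cite{He} and extended to an arbitrary Jack parameter $\alpha$ in \cite{Mac,Ka}.
It is a symmetric entire function of the eigenvalues $x_1,\dots,x_n$. The values
$\alpha=2,1,1/2$ correspond to real, complex and quaternionic matrices.

For $\alpha=1$ the function is a ratio of determinants of classical functions
\cite{GR}, and its asymptotics can be read off. For other $\alpha$, the results
known to us concern small $p$ and $q$. They apply the methods of Laplace and of
stationary phase to matrix integrals \cite{CM,M2,FT} or to integrals of Selberg
type \cite{Fo}. For the related Dunkl kernel, see \cite{RJ,La} for asymptotics and
bounds, and \cite{IZ} for Stokes constants. The Stokes matrices of a confluent
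Dotsenko--Fateev system of rank three are found in \cite{Ad}. As far as we know,
for general $p,q,\alpha$ even the leading term at infinity was unknown.

We work with differential equations. For $q\le1$ they were found in \cite{M1,Ka},
and for general $p,q$ only recently \cite{CS,Li}. Following the idea of Matsuo
and Cherednik \cite{Mat,Ch}, we pass to a first order system. We then send the
eigenvalues to infinity one at a time. As in the regular singular theory
\cite{HO,Ch}, the constants are found on a boundary stratum, where the system
reduces to an ordinary hypergeometric equation. The main analytic point is that
the solutions constructed in this way keep their asymptotics when all the
eigenvalues are large simultaneously.

Theorem \ref{conn} gives these solutions and their connection with the series
solutions at the origin. Corollary \ref{corF} is the resulting exact decomposition
of ${}_pF_q$. Put $\theta=1/\alpha$, $\kappa=q+1-p$, $\xi_i=x_i^{1/\kappa}$, and
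$\nu=\sum a_r-\sum b_s+(\kappa-1)/2$. Theorem \ref{unif} gives a uniform expansion
for $|\arg x_i|\le\min(\pi,\kappa\pi/2)-\varepsilon$, whose leading term is
\[
\prod_{i=1}^n\biggl(\frac{(2\pi)^{(1-\kappa)/2}}{\sqrt\kappa}\,
\frac{\prod_s\Gamma(b_s-\theta(i-1))}{\prod_r\Gamma(a_r-\theta(i-1))}\,
e^{\kappa\xi_i}\,\xi_i^{\,\nu+\theta(n-1)(\kappa-1)}\biggr)
\prod_{i<j}\Bigl(\frac{\xi_i-\xi_j}{x_i-x_j}\Bigr)^{\theta}.
\]
These three statements are our main results.

Theorem \ref{unif} holds for all parameters for which ${}_pF_q$ is defined.
Outside its sector our expansions have two restrictions. The eigenvalues must stay
apart and be of comparable size. For $p\ge2$, the parameters $a_r$ must also satisfy
a nonresonance condition, which excludes logarithmic terms.

Section \ref{sys} introduces the system and its solutions near the origin.
Section \ref{res} states the results. In Section \ref{inf} we construct the
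solutions near infinity and prove the connection formula. Section \ref{pfs}
contains the remaining proofs. The Appendix derives the classical connection
coefficients in the normalization that we need.

\section{Hypergeometric system}\label{sys}

\subsection{Hypergeometric function of matrix argument}
Fix integers $n\ge1$ and $0\le p\le q$, and a number $\theta=1/\alpha>0$. Put
$N=q+1$ and $\kappa=N-p$. For a partition $\lambda$ with at most $n$ parts, let
$C_\lambda(x)$ be the Jack polynomial with parameter $\alpha$, normalized by
$\sum_{|\lambda|=m}C_\lambda=(x_1+\dots+x_n)^m$. Set
\[
F(a;b;x)=\sum_\lambda\frac{[a_1]_\lambda\cdots[a_p]_\lambda}
{[b_1]_\lambda\cdots[b_q]_\lambda}\,\frac{C_\lambda(x)}{|\lambda|!},\qquad
[c]_\lambda=\prod_{i=1}^n\bigl(c-\theta(i-1)\bigr)_{\lambda_i}.
\]
We call $b$ \emph{admissible} if $b_s-\theta(i-1)\notin\Z_{\le0}$ for all $s$ and
all $i\le n$. The series converges locally uniformly for $x\in\C^n$, $a\in\C^p$
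and admissible $b$, see \cite{Ka}.

\subsection{Cherednik operators}
Let $s_{ij}$ exchange $x_i$ and $x_j$. Put $s_i=s_{i,i+1}$ and
$\delta_i=x_i\,\partial/\partial x_i$. Define
\begin{equation}\label{Y}
Y_i=\delta_i-\theta(i-1)+\theta\sum_{j\ne i}c_{ij}(1-s_{ij}),\qquad
c_{ij}=\frac{x_{\max(i,j)}}{x_i-x_j},
\end{equation}
and $\omega=x_ns_{n-1}\cdots s_1$. We use the following standard facts, see
\cite{BF}. The $Y_i$ commute with each other, $s_i$ commutes with $Y_j$ for
$j\ne i,i+1$, and
\begin{gather*}
s_iY_i=Y_{i+1}s_i+\theta,\qquad Y_i\,\omega=\omega Y_{i+1}\quad(i<n),\qquad
Y_n\,\omega=\omega(Y_1+1),\\
s_i\,\omega=\omega s_{i+1}\quad(i<n-1),\qquad s_{n-1}\omega^2=\omega^2s_1.
\end{gather*}
The $Y_i$ are simultaneously diagonalizable on polynomials. Each joint eigenvalue
is a permutation of $(\lambda_i-\theta(i-1))_{i=1}^n$ for a unique partition
$\lambda$. The polynomial $C_\lambda$ is a sum of eigenvectors belonging to $\lambda$.

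\subsection{Differential equations}
Let
\[
A(y)=\prod_{r=1}^p(y+a_r),\qquad B(y)=\prod_{s=1}^N(y-\beta_s).
\]
Let $f$ be holomorphic on a small ball whose points have distinct nonzero
coordinates. We extend $f$ as a symmetric function to the union of the $n!$
permuted balls. The \emph{hypergeometric system} $\Ec_n(A,B)$ is the condition
\begin{equation}\label{E}
B(Y_n)f=\omega A(Y_1)f.
\end{equation}
On the original ball it amounts to the $n$ differential equations
\begin{equation}\label{Ei}
B\bigl(\pi_i-\theta(n-1)\bigr)f=x_i\,A(U_i)f,\qquad i=1,\dots,n,
\end{equation}
where
\[
\pi_i=\delta_i+\theta\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-s_{ij}),\qquad
U_i=\delta_i+\theta\sum_{j\ne i}\frac{x_j}{x_i-x_j}(1-s_{ij}).
\]
Equations of this kind for $F$ are given in \cite{Li}. We include a proof of the
form that we use.

\begin{prop}\label{Fsol}
The function $F(a;b;x)$ solves $\Ec_n(A,B)$ for
\begin{equation}\label{beta}
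(\beta_1,\dots,\beta_N)=\bigl(1-b_1,\dots,1-b_q,\,-\theta(n-1)\bigr).
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal M$ act on the eigenvectors belonging to $\lambda$ by
$\prod_r[a_r]_\lambda/\prod_s[b_s]_\lambda$. If $(y_1,\dots,y_n)$ is the
eigenvalue, then $[c]_\lambda=\prod_i\Gamma(c+y_i)/\Gamma(c-\theta(i-1))$.
The operator $\omega$ changes the eigenvalue to $(y_2,\dots,y_n,y_1+1)$. Therefore
\[
\prod_s(Y_n+b_s-1)\,\mathcal M\,\omega=\omega A(Y_1)\,\mathcal M.
\]
Apply this to $e=\exp(x_1+\dots+x_n)$, and use $\mathcal Me=F$ and
$\omega e=(Y_n+\theta(n-1))e$.
\end{proof}

\subsection{Pfaffian form}
The operators
\[
\sigma_ig=g^{s_i}+\theta\,\frac{g-g^{s_i}}{y_i-y_{i+1}}
\]
define an action of $S_n$ on $\C[y_1,\dots,y_n]$. Here $g^{s_i}$ is $g$ with
$y_i$ and $y_{i+1}$ exchanged. Denote by $\sigma_{ij}$ the image of $s_{ij}$.
For symmetric $f$ we have $s_{ij}\,g(Y)f=(\sigma_{ij}g)(Y)f$.

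Let $V_n$ be the space of polynomials of degree less than $N$ in each of
$y_1,\dots,y_n$. It is stable under $S_n$. For $g\in V_{n-1}$, put
\begin{align*}
\As_ig&=\sigma_{i-1}\cdots\sigma_1\bigl(A(y_1)\,g(y_2,\dots,y_n)\bigr),\\
\Bs_ig&=\sigma_i\cdots\sigma_{n-1}\bigl(g(y_1,\dots,y_{n-1})\,B(y_n)\bigr).
\end{align*}
Then $\As_ig\in V_n$ and
$\Bs_ig\in y_i^Ng(y_1,\dots,\widehat{y_i},\dots,y_n)+V_n$.
For $g\in V_n$, let $g^{(i)}\in V_{n-1}$ be the coefficient of $y_i^{N-1}$ in $g$.
Then
\[
R_i(x_i)\,g=y_i\,g-\Bs_ig^{(i)}+x_i\,\As_ig^{(i)}
\]
belongs to $V_n$. Consider the following system for a function $\mu$ with values
in $V_n^*$:
\begin{equation}\label{P}
\delta_i\,\mu(g)=\mu\Bigl(R_i(x_i)g+\theta(i-1)g
-\theta\sum_{j\ne i}c_{ij}(1-\sigma_{ij})g\Bigr),\qquad i=1,\dots,n.
\end{equation}

\begin{prop}\label{rank}
System \eqref{P} is compatible. The map $\mu\mapsto\mu(1)$ is a bijection from
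its local solutions to those of $\Ec_n(A,B)$. The inverse sends $f$ to the
functional $\mu_f(g)=g(Y)f$. In particular, $\Ec_n(A,B)$ has rank $N^n$.
\end{prop}

The proof is given in Section \ref{pfrank}.

We regard solutions as functions of $\log x_1,\dots,\log x_n$ on the domain where
$x_j/x_i\notin[1,\infty)$ for all $i<j$. The translations
$\log x_i\mapsto\log x_i-it$, $t\ge0$, where $i$ is the index, preserve this domain.
They move any compact subset into the convex region $|x_1|>\dots>|x_n|$. Hence the
domain is simply connected, and all solutions are single-valued on it.

\subsection{Solutions near the origin}
For $\bk=(k_1,\dots,k_n)\in\{1,\dots,N\}^n$, put
\begin{equation}\label{t}
\beta_s^{(i)}=\beta_s+\theta\,\#\{j>i: k_j=s\},\qquad
B_i(y)=\prod_s\bigl(y-\beta_s^{(i)}\bigr),\qquad t_i=\beta^{(i)}_{k_i}.
\end{equation}

\begin{lem}\label{evB}
For $g\in V_{n-1}$,
\[
(\Bs_ig)(y_1,\dots,y_i,t_{i+1},\dots,t_n)
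=g(y_1,\dots,y_{i-1},t_{i+1},\dots,t_n)\,B_i(y_i).
\]
\end{lem}
\begin{proof}
Use descending induction on $i$. The case $i=n$ is the definition. By the case
$i+1$, the polynomial $h=\Bs_{i+1}g$ vanishes at the indicated point. So
$\sigma_ih$ equals $h^{s_i}\cdot(y_i-t_{i+1}-\theta)/(y_i-t_{i+1})$ there.
Finally, $B_i(y)=B_{i+1}(y)\,(y-t_{i+1}-\theta)/(y-t_{i+1})$.
\end{proof}

Thus the evaluation $\ev_t\in V_n^*$ at $t=(t_1,\dots,t_n)$ satisfies
$\ev_t\circ R_i(0)=t_i\ev_t$. Suppose that
\begin{equation}\label{nB}
\beta_r-\beta_s+j\theta\notin\Z\qquad\text{for } r\ne s,\ j\in\Z,\ |j|<n.
\end{equation}
At the last position $i$ where two words $\bk$ differ, their exponents $t_i$ are
incongruent modulo $\Z$. Hence the functionals $\ev_t$ form a basis of $V_n^*$.

In the coordinates $x_1,x_2/x_1,\dots,x_n/x_{n-1}$, the coefficients of \eqref{P}
are holomorphic at the origin, and the $c_{ij}$ vanish there. By the Frobenius
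method for nonresonant compatible systems \cite{YT}, system \eqref{P} has a basis
of solutions
\[
\mu_\bk=\prod_i x_i^{\,t_i+\theta(i-1)}\,(\ev_t+\cdots).
\]
The dots denote a convergent series in these coordinates without constant term.
Any solution equal to the same monomial times a holomorphic function of these
coordinates is a multiple of $\mu_\bk$. Put $\Phi_\bk=\mu_\bk(1)$. Under
\eqref{beta} and \eqref{nB} we have $F=\Phi_{(N,\dots,N)}$.

We also record that for $g=g(y_2,\dots,y_n)\in V_{n-1}$,
\begin{equation}\label{top}
y_1^Ng-\Bs_1g=\Bigl(\sum_s\beta_s+\theta(n-1)\Bigr)y_1^{N-1}g
+\text{terms of lower degree in }y_1.
\end{equation}
Under \eqref{nB} this follows from Lemma \ref{evB}, since the evaluations at the
points $(t_2,\dots,t_n)$ span $V_{n-1}^*$. It holds for all $\beta$ by continuity.

\section{Connection formula and asymptotics}\label{res}

Except in Theorem \ref{unif}, we assume that
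\begin{equation}\label{nA}
\kappa\,(a_r-a_{r'}+j\theta)\notin\Z\qquad\text{for } r\ne r',\ j\in\Z,\ |j|<n.
\end{equation}
This condition is empty if $p\le1$.

\subsection{One variable}\label{one}
Let $\Tc$ be the following set of $N$ \emph{types}. It consists of the roots of
unity $\zeta$ with $\zeta^\kappa=1$, called exponential types, and of the symbols
$\alg1,\dots,\alg p$, called algebraic types.

Let $n=1$ and $\xi=x^{1/\kappa}$. The equation $\Ec_1(A,B)$ has the formal solutions
\[
e^{\kappa\zeta\xi}\,\xi^{\,\sum a_r+\sum\beta_s-(N+p-1)/2}(1+\cdots),\qquad
x^{-a_r}(1+\cdots)
\]
of types $\zeta$ and $\alg r$. The dots denote series in $1/\xi$ without constant
term. Let $l\in\Z$ and $l\pi/2<\kappa\varphi<(l+1)\pi/2$. There is a unique solution
$\psi^l_\tau$ asymptotic to the formal solution of type $\tau$ in a half-plane
$\Re(\xi e^{-\ii\varphi})\ge R$, $|\arg\xi-\varphi|<\pi/2$. It does not depend on
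$\varphi$. This classical fact is also a case of Section \ref{first}.

Put $\nu=\sum a_r-\sum b_s+(\kappa-1)/2$, and define $h^\pm_m$ by
\[
\sum_{m\ge0}h_m^\pm T^m=
\frac{\prod_s(1-Te^{\pm2\pi\ii b_s})}{\prod_r(1-Te^{\pm2\pi\ii a_r})}.
\]
Given $\zeta$, choose $j\in\Z$ such that $\zeta=e^{2\pi\ii j/\kappa}$ and the number
$\Theta=(2l+1)\pi/4+2\pi j$ lies in $(-\kappa\pi,\kappa\pi)$. Let $\pm$ be the sign
of $\Theta$, and let $m(\Theta)=\max\bigl(0,\lfloor|\Theta|/\pi-\kappa/2\rfloor\bigr)$.
Set
\begin{align}
c^l_\zeta(a;b)&=\frac{(2\pi)^{(1-\kappa)/2}}{\sqrt\kappa}\,
\frac{\prod_s\Gamma(b_s)}{\prod_r\Gamma(a_r)}\;
e^{2\pi\ii j\nu/\kappa}\,h^\pm_{m(\Theta)},\label{cexp}\\
c^l_{\alg r}(a;b)&=e^{\pi\ii(2\lfloor l/4\rfloor+1)a_r}
\prod_{r'\ne r}\frac{\Gamma(a_{r'}-a_r)}{\Gamma(a_{r'})}\,
\prod_s\frac{\Gamma(b_s)}{\Gamma(b_s-a_r)}.\label{calg}
\end{align}

\begin{prop}\label{classical}
For $n=1$ and $\beta$ as in \eqref{beta}, we have
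$F(a;b;x)=\sum_{\tau\in\Tc}c^l_\tau(a;b)\,\psi^l_\tau(x)$.
\end{prop}

This is known in other normalizations \cite{Me,Br,DM,Co}. We derive it in the
Appendix.

\subsection{Connection formula}
Put $\xi_i=x_i^{1/\kappa}$, and put $z_i=\xi_{i+1}/\xi_i$ for $i<n$. Let
\[
Z=\{z\in\C^{n-1}:(z_i\cdots z_{j-1})^\kappa\notin[1,\infty)\text{ for all }i<j\}.
\]
For $\bl\in\Z^n$ and $\varepsilon>0$, let $D^\bl_\varepsilon$ be the set defined by
\[
\frac{l_i\pi}2\le\arg x_i\le\frac{(l_i+1)\pi}2,\qquad
|x_1|\ge\dots\ge|x_n|,\qquad |x_i-x_j|\ge\varepsilon|x_i|\quad(i<j).
\]
Every point with distinct nonzero coordinates lies in such a set after a
permutation.

Let $\bt\in\Tc^n$, and let $E$ be the set of $i$ for which $\tau_i$ is
exponential. Put $\eta_i=\tau_i\xi_i$ for $i\in E$, and $\eta_i=0$ otherwise. Set
\[
a_r^{(i)}=a_r+\theta\,\#\{j<i:\tau_j=\alg r\},
\]
\[
\gamma_i=\kappa\theta(i-1)+
\begin{cases}
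\sum_ra_r^{(i)}+\sum_s\beta_s+\theta(n-i)-(N+p-1)/2,& i\in E,\\[2pt]
-\kappa\,a_r^{(i)},&\tau_i=\alg r.
\end{cases}
\]

\begin{thm}\label{conn}
For each $\bl\in\Z^n$, the system $\Ec_n(A,B)$ has a basis of solutions
$\Psi^\bl_\bt$, $\bt\in\Tc^n$, that is holomorphic in $a,\beta$ and has the
following properties.

\textup{(i)} As $x\to\infty$ in $D^\bl_\varepsilon$ with $|x_n|\ge\varepsilon|x_1|$,
we have the uniform expansion
\begin{equation}\label{asym}
\Psi^\bl_\bt(x)\sim e^{\kappa(\eta_1+\dots+\eta_n)}\prod_i\xi_i^{\gamma_i}\,
\sum_{m\ge0}u_{\bt,m}(z)\,\xi_n^{-m}.
\end{equation}
The functions $u_{\bt,m}$ do not depend on $\bl$ and are holomorphic on $Z$ outside
the coordinate hyperplanes. The function $u_{\bt,0}$ is holomorphic on $Z$, and
$u_{\bt,0}(0)=1$.

\textup{(ii)} If \eqref{nB} holds, then in the notation \eqref{t},
\begin{equation}\label{main}
\Phi_\bk=\sum_{\bt\in\Tc^n}\Psi^\bl_\bt\;\prod_{i=1}^n
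c^{\,l_i}_{\tau_i}\Bigl(\bigl(a^{(i)}_r+t_i\bigr)_r\,;\,
\bigl(1+t_i-\beta^{(i)}_s\bigr)_{s\ne k_i}\Bigr).
\end{equation}
\end{thm}

The proof occupies Section \ref{inf}. The coefficients $u_{\bt,m}$ are determined
there by the recursion \eqref{rec}. Comparing \eqref{main} for two values of $\bl$
gives the Stokes matrix between the corresponding bases.

Put
\[
W_\bt=\prod_{\substack{i<j\\ i,j\in E}}(1-\eta_j/\eta_i)^{\theta}
\prod_{\substack{i<j\\ \{i,j\}\cap E\ne\varnothing}}(1-x_j/x_i)^{-\theta}.
\]

\begin{prop}\label{lead}
The ratio $u_{\bt,0}/W_\bt$ depends only on the variables $x_i$ with $i\notin E$.
It equals $1$ if $p\le1$, or if at most one $\tau_i$ is algebraic.
\end{prop}

See Section \ref{pflead} for the proof.

\subsection{Asymptotics of ${}_pF_q$}

\begin{cor}\label{corF}
Let $b$ be admissible, and let $\beta$ be given by \eqref{beta}. For every $\bl$,
\[
F(a;b;x)=\sum_{\bt\in\Tc^n}\Psi^\bl_\bt(x)\;\prod_{i=1}^n
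c^{\,l_i}_{\tau_i}\bigl(a^{(i)}-\theta(i-1)\,;\,b-\theta(i-1)\bigr).
\]
\end{cor}
\begin{proof}
Under \eqref{nB}, this is \eqref{main} for $\bk=(N,\dots,N)$, where
$t_i=-\theta(i-1)$. Both sides are holomorphic in admissible $b$.
\end{proof}

\begin{example}
Let $p=0$, $q=1$, and $x_j=-v_j^2$, where $v_1>\dots>v_n>0$ tend to infinity along
a ray. Put $\nu_j=1/2-b+\theta(j-1)$. The leading terms of $F$ are
\[
\prod_j\frac{\Gamma(b-\theta(j-1))\,v_j^{\nu_j}}{2\sqrt\pi}
\sum_{\epsilon\in\{\pm1\}^n}\ \prod_j e^{\ii\epsilon_j(2v_j+\pi\nu_j/2)}
\prod_{i<j}\Bigl(1+\epsilon_i\epsilon_j\frac{v_j}{v_i}\Bigr)^{-\theta}.
\]
For $n=2$, $\theta=1/2$, $b=1$, this agrees with the exact expression
$F=\frac12J_0(2v_1+2v_2)+\frac12J_0(2v_1-2v_2)$ given by integration over $O(2)$.
\end{example}

Let $S$ be the sector where $|\arg x_i|<\min(\pi,\kappa\pi/2)$ for all $i$. The
function
\[
\Pi(x)=\prod_ie^{\kappa\xi_i}\,\xi_i^{\,\nu+\theta(n-1)(\kappa-1)}
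\prod_{i<j}\Bigl(\frac{\xi_i-\xi_j}{x_i-x_j}\Bigr)^\theta
\]
is symmetric, holomorphic and nowhere zero on $S$. The last product is taken
positive for positive $x$.

\begin{thm}\label{unif}
Let $a$ be arbitrary, and let $b$ be admissible. There are holomorphic functions
$f_m$ on $S$, homogeneous of degree $-m$ in $\xi$, such that for all $M$ and
$\varepsilon>0$,
\[
F(a;b;x)=\Pi(x)\Bigl(\,\sum_{m<M}f_m(x)+O\bigl(\xi_{\min}^{-M}\bigr)\Bigr)
\qquad\text{as }\ \xi_{\min}=\min_i|\xi_i|\to\infty.
\]
The estimate is uniform for $|\arg x_i|\le\min(\pi,\kappa\pi/2)-\varepsilon$,
and locally uniform in $a,b$. The leading coefficient is
\begin{equation}\label{f0}
f_0=\prod_{i=1}^n\frac{(2\pi)^{(1-\kappa)/2}}{\sqrt\kappa}\,
\frac{\prod_s\Gamma(b_s-\theta(i-1))}{\prod_r\Gamma(a_r-\theta(i-1))}.
\end{equation}
\end{thm}

We prove this in Section \ref{pfunif}.

\section{Solutions near infinity}\label{inf}

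Write $x'=(x_2,\dots,x_n)$ and $V_n=V_1\otimes V_{n-1}$. By the \emph{first
equation} we mean \eqref{P} with $i=1$. It is an ordinary differential equation in
$x_1$ with parameters $x'$.

\subsection{Rescaling}
Put $d(m)=\max(m-p,0)$ and $z_n=1/\xi_n$. For $\mu\in V_n^*$, define its
\emph{full rescaling} $X\in V_n^*$ on monomials by
\[
X(y^m)=\mu(y^m)\prod_i\xi_i^{-d(m_i)}.
\]
The \emph{partial rescaling} uses only the factor $\xi_1^{-d(m_1)}$.

Let $\Lambda$ be the transpose of the operator on $V_1$ given by
\[
y^m\mapsto0\quad(m<p),\qquad y^m\mapsto y^{m+1}\quad(p\le m<N-1),\qquad
y^{N-1}\mapsto A(y).
\]
It has an eigenbasis $\ell_\tau$, $\tau\in\Tc$, where
\[
\ell_\zeta(y^m)=\begin{cases}0,&m<p,\\ \zeta^m,&m\ge p,\end{cases}\qquad
\ell_{\alg r}(y^m)=\begin{cases}(-a_r)^m,&m\le p,\\0,&m>p.\end{cases}
\]
The eigenvalues are $\lambda_\zeta=\zeta$ and $\lambda_{\alg r}=0$. We let $\Lambda$
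act on the first factor of $V_1^*\otimes V_{n-1}^*$, and denote its spectral
projectors by $P_\lambda$. Put
\[
\hat\gamma_\zeta=\sum_ra_r+\sum_s\beta_s+\theta(n-1)-\frac{\kappa-1}2,\qquad
\hat\gamma_{\alg r}=-\kappa a_r.
\]

\begin{lem}\label{resc}
After the full rescaling, the first equation becomes
\[
\xi_1\frac{\partial X}{\partial\xi_1}
=\bigl(\kappa\xi_1\Lambda+\Omega(z_1,\dots,z_n)\bigr)X,
\]
where $\Omega$ is holomorphic on $Z\times\C$. The operator
$P_{\lambda_\tau}\Omega|_{z_1=0}$ acts on $\ell_\tau\otimes V_{n-1}^*$ as the scalar
$\hat\gamma_\tau$.

The same holds for the partial rescaling, with $(z_1,\dots,z_n)$ replaced by
$(1/\xi_1,x')$. In that case $\Omega$ is holomorphic wherever
$x_j\xi_1^{-\kappa}\ne1$ for all $j>1$.
\end{lem}
\begin{proof}
Put $d_j(m)=d(m_1)+\dots+d(m_j)$. After the full rescaling, an operator taking
$y^m$ to $y^{m'}$ acquires the factor $\prod_jz_j^{\,d_j(m)-d_j(m')}$.

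The function $d$ is convex and nondecreasing. Hence $\sigma_i$ does not increase
$d_j$ if $j\ne i$. On $V_n$, the operator $\sigma_j$ increases $d_j$ by at most
$\kappa-1$. For $j\ge i$, the operator $\sigma_{1i}$ is a product of generators
other than $\sigma_j$. For $j<i$, it is conjugate to $\sigma_j$ by such a product.
Since $c_{1i}$ is divisible by $(z_1\cdots z_{i-1})^\kappa$, the term
$c_{1i}(1-\sigma_{1i})$ becomes holomorphic and divisible by $z_1$.

Next let $g=y_2^{m_2}\cdots y_n^{m_n}$, and fix $j$. We claim that all monomials of
$y_1^Ng-\Bs_1g$ satisfy
\begin{equation}\label{dj}
d_j\le\kappa-1+d(m_2)+\dots+d(m_j).
\end{equation}
Put $g_i=y_1^{m_2}\cdots y_{i-1}^{m_i}\,y_i^N\,y_{i+1}^{m_{i+1}}\cdots y_n^{m_n}$.
The monomials of $\Bs_jg-g_j$ lie in $V_n$ and begin with
$y_1^{m_2}\cdots y_{j-1}^{m_j}$, so they satisfy \eqref{dj}. For $i<j$,
\[
\Bs_ig-g_i=\sigma_i(\Bs_{i+1}g-g_{i+1})+(\sigma_ig_{i+1}-g_i).
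\]
The first term satisfies \eqref{dj} by descending induction. In the second term,
$y_i^{m_{i+1}}y_{i+1}^N$ is replaced by monomials $y_i^uy_{i+1}^v$ with
$u+v=m_{i+1}+N-1$ and $m_{i+1}\le u,v\le N-1$. These satisfy \eqref{dj} by
convexity. The claim follows.

The right side of \eqref{dj} is the value of $d_j$ on $y_1^{N-1}g$. So the term
$y_1^Ng-\Bs_1g$ also contributes holomorphically. The remaining terms of
$R_1(x_1)$ give $\kappa\xi_1\Lambda$ and the shifts $y_1^m\mapsto\kappa y_1^{m+1}$
for $m<p$. Differentiating the rescaling factor adds $-d(m_1)$. This proves the
first assertion.

Now set $z_1=0$. The projection $P_0$ of a functional is determined by its values
on $y_1^mg$ with $m<p$, and on these $(\Omega X)(y_1^mg)=\kappa X(y_1^{m+1}g)$.
This gives $\hat\gamma_{\alg r}$.

The coefficient of $\ell_\zeta$ in a functional on $V_1$ is its value on
\[
\kappa^{-1}\Bigl(\zeta^{-p}A(y)+\sum_{m=p+1}^{N-1}\zeta^{-m}y^m\Bigr).
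\]
We evaluate $\Omega(\ell_\zeta\otimes v)$ in this way. The shifts contribute
$\sum a_r$. The terms $-d(m_1)$ contribute $-(\kappa-1)/2$. By \eqref{top}, the term
$y_1^Ng-\Bs_1g$ contributes $\sum\beta_s+\theta(n-1)$. The sum is $\hat\gamma_\zeta$.

For the partial rescaling, use the same argument with $j=1$ only.
\end{proof}

\subsection{Solutions of the first equation}\label{first}
We need a uniform version of the classical existence theorem at an irregular
singular point, compare \cite{Wa}.

Let $L$ be a diagonalizable matrix, $\lambda$ an eigenvalue of $L$, and $P$ the
corresponding projector. Let $\mathcal U\subset\C\times\C^d$ be an open set stable
under $(u,w)\mapsto(tu,w)$ for $0\le t\le1$. Let $\Omega(u,w)$ be a holomorphic
matrix on $\mathcal U$. Let $v(w)\in\operatorname{Im}P$ and $\gamma(w)\in\C$ be
holomorphic, with $P\Omega(0,w)v=\gamma v$. Assume that none of
$\gamma-1,\gamma-2,\dots$ is an eigenvalue of $P\Omega(0,w)$ on
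$\operatorname{Im}P$. Let $\varphi$ be such that $(\lambda'-\lambda)e^{\ii\varphi}$
is not real for any other eigenvalue $\lambda'$. Put
$H_R=\{\xi:\Re(\xi e^{-\ii\varphi})\ge R\}$.

\begin{lem}\label{ode}
There are holomorphic functions $v_m$ on $\mathcal U$, independent of $\varphi$ and
with $v_0(0,w)=v(w)$, and a solution $X$ of the equation
\[
\xi\,\frac{dX}{d\xi}=\bigl(\xi L+\Omega(\rho/\xi,w)\bigr)X
\]
with the following property. For every compact $K\subset\mathcal U$ and every $M$
there are constants $R_0$ and $C$ such that
\[
\Bigl|\,e^{-\lambda\xi}\xi^{-\gamma}X-\sum_{m<M}v_m(\rho/\xi,w)\,\xi^{-m}\Bigr|
\le C|\xi|^{-M}\qquad\text{on }H_R,
\]
whenever $R\ge R_0$ and $(\rho/\xi,w)\in K$ for all $\xi\in H_R$. The solution $X$
is holomorphic in $\rho,w$ and locally constant in $\varphi$. Any solution that is
$O(e^{\lambda\xi}\xi^{-M})$ on some $H_R$ for all $M$ is zero.
\end{lem}

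The proof is in Section \ref{pfode}.

We apply the lemma with $L=\kappa\Lambda$. Differences of its eigenvalues have
arguments in $\frac\pi{2\kappa}\Z$, so every $\varphi$ with
$l\pi/2<\kappa\varphi<(l+1)\pi/2$ is allowed. The hypothesis on $\gamma$ follows
from Lemma \ref{resc} and \eqref{nA}. We may include $a,\beta$ among the parameters
$w$, since $\Lambda$ becomes constant when $y^p$ is replaced by $A(y)$ in the basis
of $V_1$.

For $v\in V_{n-1}^*$, let $T^l_\tau(x)v$ be the solution of the first equation
supplied by Lemma \ref{ode} whose partial rescaling is
\[
e^{\kappa\lambda_\tau\xi_1}\,\xi_1^{\hat\gamma_\tau}
\bigl(\ell_\tau\otimes v+O(1/\xi_1)\bigr).
\]
The operator $T^l_\tau$ extends holomorphically to all $(\log x_1,x')$ with
$x_j/x_1\notin[1,\infty)$ for $j>1$. This includes $x'=0$. The $\ell_\tau$ form a
basis, so the operators $T^l_\tau$, $\tau\in\Tc$, together form a fundamental matrix.

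\begin{lem}\label{uniq}
Suppose that the partial rescaling of a solution of the first equation has an
expansion
$e^{\kappa\lambda_\tau\xi_1}\xi_1^{\hat\gamma_\tau}\sum_{m\ge m_0}X_m\xi_1^{-m}$
on some $H_R$, where $m_0\in\Z$. Then the solution equals $T^l_\tau v$ for some $v$.
\end{lem}
\begin{proof}
If $X_{m_0}\ne0$, the equation shows that $X_{m_0}$ lies in the image of
$P_{\lambda_\tau}$. It also shows that $X_{m_0}$ is an eigenvector of
$P_{\lambda_\tau}\Omega|_{\xi_1=\infty}$ with eigenvalue $\hat\gamma_\tau-m_0$. By
\eqref{nA}, $m_0=0$ and $X_0=\ell_\tau\otimes v$. After subtracting $T^l_\tau v$, the
same argument shows that the expansion is zero. The last assertion of
Lemma \ref{ode} now applies.
\end{proof}

\subsection{Removing one variable}
Put $A^\zeta=A$. Let $A^{\alg r}$ be obtained from $A$ by replacing $a_r$ with
$a_r+\theta$. Each $A^\tau$ satisfies \eqref{nA} with $n-1$ in place of $n$.

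\begin{prop}\label{ind}
If $\mu'(x')$ solves system \eqref{P} for $\Ec_{n-1}(A^\tau,B)$, then
\[
\mu=(x_2\cdots x_n)^\theta\;T^l_\tau(x)\,\mu'(x')
\]
solves system \eqref{P} for $\Ec_n(A,B)$.
\end{prop}
\begin{proof}
Let $i\ge2$, and let $\nabla_i\mu$ be the difference of the two sides of \eqref{P}.
By compatibility, $\nabla_i\mu$ solves the first equation. The expansion of $\mu$
is locally uniform in $x'$, so it can be differentiated in $x'$. The coefficients
of \eqref{P} are rational in $x_1$. Hence Lemma \ref{uniq} gives
$\nabla_i\mu=T^l_\tau v$. We must show that $v=0$.

Put $h=A$ if $\tau$ is exponential, and $h=1$ otherwise. Then $\deg h\le p$ and
$\ell_\tau(h)\ne0$. For $g\in V_{n-1}$, the number $\ell_\tau(h)\,v(g)$ is the limit of
\[
e^{-\kappa\lambda_\tau\xi_1}\xi_1^{-\hat\gamma_\tau}\,
(\nabla_i\mu)\bigl(h(y_1)\,g(y_2,\dots,y_n)\bigr)
\]
as $\xi_1\to\infty$. The term containing $c_{i1}$ is
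$O(x_1^{-1}\xi_1^{\kappa-1})$, so it tends to zero. The operators $y_i$, $\Bs_i$, and
$\sigma_{ij}$ with $j\ge2$ leave the factor $h(y_1)$ unchanged. They act on $g$ as
the corresponding operators in $n-1$ variables. In $\As_i$, the variable $y_1$
occurs only in the factor $\sigma_1(A(y_1)h(y_2))$. In the two cases this factor is
\[
A(y_1)A(y_2),\qquad A(y_2)+\theta\,\frac{A(y_1)-A(y_2)}{y_1-y_2}.
\]
Both have degree at most $p$ in $y_1$, so the rescaling does not affect them.
Applying $\ell_\tau$ in $y_1$ gives $\ell_\tau(h)A^\tau(y_2)$ in both cases. Finally,
the factor $(x_2\cdots x_n)^\theta$ changes $\theta(i-1)$ to $\theta(i-2)$.

Thus $v$ is $(x_2\cdots x_n)^\theta$ times the difference of the two sides of the
equation for $\mu'$ in the variable $x_i$. So $v=0$.
\end{proof}

Starting with the constant $1$ for $n=0$, define recursively
\begin{equation}\label{def}
\mu^\bl_\bt(x)=(x_2\cdots x_n)^\theta\;T^{l_1}_{\tau_1}(x)\,\mu^{\bl'}_{\bt'}(x'),
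\qquad \Psi^\bl_\bt=\mu^\bl_\bt(1).
\end{equation}
Here a prime deletes the first entry, and $\mu^{\bl'}_{\bt'}$ refers to
$\Ec_{n-1}(A^{\tau_1},B)$. By induction, the $\mu^\bl_\bt$ form a basis of solutions
that is holomorphic in $a,\beta$.

\begin{prop}\label{vec}
The full rescaling of $\mu^\bl_\bt$ equals
\[
e^{\kappa\sum\eta_i}\prod_i\xi_i^{\gamma_i}\prod_{i\in E}\xi_i^{\,p}\,
\Bigl(\,\sum_{m<M}X_{\bt,m}(z)\,\xi_n^{-m}+O(\xi_n^{-M})\Bigr)
\]
as $|x_n|\to\infty$, uniformly on $D^\bl_\varepsilon$ and locally uniformly in
$a,\beta$. The functions $X_{\bt,m}$ are holomorphic on $Z$ and independent of $\bl$.
Moreover, $X_{\bt,0}(0)=\ell_{\tau_1}\otimes\dots\otimes\ell_{\tau_n}$, where
$\ell_{\tau_i}$ is formed with the parameters $a^{(i)}$.
\end{prop}
\begin{proof}
Apply Lemma \ref{ode} to the fully rescaled first equation. Take
$\mathcal U=Z\times\C$, $\rho=\xi_2$ and $w=(z_2,\dots,z_n)$, with $\rho=1$ if
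$n=1$. By Lemma \ref{uniq}, the resulting solutions are those given by
$T^{l_1}_{\tau_1}$, up to the rescaling of $V_{n-1}^*$.

We must find a compact set $K$ that serves for all $x\in D^\bl_\varepsilon$ with
$|x_n|\ge1$. For such $x$, the point $(z_1,w)$ lies in the compact set $K_0$ where
all $|z_i|\le1$ and $|(z_i\cdots z_{j-1})^\kappa-1|\ge\varepsilon$ for $i<j\le n$.
Let $\Delta$ be the closed disc with diameter $[0,1]$. Its only point of modulus one
is $1$. Therefore the compact set
\[
\{(cz_1,w):c\in\Delta,\ (z_1,w)\in K_0\}
\]
lies in $\mathcal U$. Let $K\subset\mathcal U$ be a compact neighbourhood of it.

Choose an allowed $\varphi$ close to $\arg\xi_1$. A fixed finite set of values of
$\varphi$ suffices. Put $R=\Re(\xi_1e^{-\ii\varphi})$. As $\xi$ runs over $H_R$, the
ratio $\xi_1/\xi$ stays in a disc close to $\Delta$. Hence $(\rho/\xi,w)\in K$.
Also $\xi_1\in H_R$ and $R\ge|\xi_n|/2$.

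So the estimate of Lemma \ref{ode} holds at $\xi=\xi_1$, uniformly in $x$. Multiply
it by the expansion in $n-1$ variables, as in \eqref{def}. Then substitute
$1/\xi_1=z_1\cdots z_n$ and expand in powers of $z_n$. The proposition follows by
induction on $n$.
\end{proof}

\subsection{Proof of Theorem \ref{conn}}
(i) By Proposition \ref{vec}, the function $e^{-\kappa\sum\eta_i}\Psi^\bl_\bt$ has an
expansion in homogeneous functions of $\xi$. It remains to identify the first
nonzero term.

Put $g=\prod_{i\in E}y_i^p$. On symmetric functions, $g(Y)$ is a differential
operator in the $\delta_i$. Its principal part is $\prod_{i\in E}\delta_i^p$, and its
coefficients are homogeneous of degree zero. The expansion can be differentiated in
the interior of $D^\bl_\varepsilon$. So if it begins with a term $u$, then the
expansion of $e^{-\kappa\sum\eta_i}g(Y)\Psi^\bl_\bt$ begins with
$u\prod_{i\in E}\eta_i^p$. If the former expansion is zero, so is the latter.

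On the other hand, $g(Y)\Psi^\bl_\bt=\mu^\bl_\bt(g)$, and the rescaling does not
affect $g$. Also $X_{\bt,0}(0)(g)=\prod_{i\in E}\tau_i^p$. This proves \eqref{asym}
with $u_{\bt,0}=X_{\bt,0}(g)\prod_{i\in E}\tau_i^{-p}$.

(ii) By the construction of the basis \eqref{def}, we can write
\[
\mu_\bk=(x_2\cdots x_n)^\theta\sum_\tau T^{l_1}_\tau(x)\,\mu'_\tau(x'),
\]
where $\mu'_\tau$ solves \eqref{P} for $\Ec_{n-1}(A^\tau,B)$. Fix a small $x_1$. The
matrix $(T^{l_1}_\tau)_\tau$ is holomorphic and invertible near $x'=0$. Hence
$\mu'_\tau$ is $\prod_{i\ge2}x_i^{t_i+\theta(i-2)}$ times a holomorphic function of
$x_2,x_3/x_2,\dots,x_n/x_{n-1}$. It follows that $\mu'_\tau=c_\tau\,\mu_{\bk'}$ with
a constant $c_\tau$.

Divide the identity by $\prod_{i\ge2}x_i^{t_i+\theta(i-1)}$, and let these
coordinates tend to zero. With $t'=(t_2,\dots,t_n)$, we get
\[
x_1^{t_1}\bigl(1+O(x_1)\bigr)
=\sum_\tau c_\tau\,\bigl(T^{l_1}_\tau(x_1,0)\ev_{t'}\bigr)(1),
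\]
where $O(x_1)$ denotes a convergent power series.

By Lemma \ref{evB}, if $\psi$ solves $\Ec_1(A,B_1)$, then
$\mu_\psi\otimes\ev_{t'}$ solves the first equation at $x'=0$. By Lemma \ref{uniq},
$T^{l_1}_\tau(x_1,0)\ev_{t'}$ is this solution for $\psi=\psi^{l_1}_\tau$. So
$\sum_\tau c_\tau\psi^{l_1}_\tau$ is the series solution of $\Ec_1(A,B_1)$ with
exponent $t_1$, namely
\[
x_1^{t_1}\,F\bigl(a+t_1;\,(1+t_1-\beta_s^{(1)})_{s\ne k_1};\,x_1\bigr).
\]
Multiplication by $x_1^{t_1}$ preserves the normalization of the solutions
$\psi^l_\tau$. Proposition \ref{classical} therefore identifies $c_\tau$ with the
first factor in \eqref{main}. Induction on $n$ gives the other factors. \qed

\section{Proofs}\label{pfs}

\subsection{Proof of Proposition \ref{rank}}\label{pfrank}
Let $\mathcal O=\C[x_i^{\pm1},(x_i-x_j)^{-1}]$, and let $\mathcal D$ be the ring of
differential operators with coefficients in $\mathcal O$. The algebra
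$\mathcal D\rtimes S_n$ acts on
$\mathcal D=(\mathcal D\rtimes S_n)\otimes_{S_n}\C$. The map $g\mapsto g(Y)\cdot1$
identifies $\mathcal O[y]$ with $\mathcal D$ as a filtered $\mathcal O$-module. Here
$y_i$ corresponds to the symbol of $\delta_i$.

Put $L_n=(B(Y_n)-\omega A(Y_1))\cdot1$. This element is $S_{n-1}$-invariant. Its
images $L_1,\dots,L_n$ under $S_n$ are the operators of \eqref{Ei}, and $L_i$ has
symbol $y_i^N$. Let $\mathcal I=\sum_i\mathcal DL_i$.

For $n\ge2$, the relation $B(Y_{n-1})\,\omega=\omega B(Y_n)$ gives
\[
\bigl(B(Y_{n-1})+\omega A(Y_1)\bigr)L_n
=\bigl(B(Y_{n-1})B(Y_n)-\omega^2A(Y_1)A(Y_2)\bigr)\cdot1.
\]
The right side is invariant under $s_{n-1}$. Apply $1-s_{n-1}$, and then an
arbitrary permutation. We find that for all $i\ne j$, the element
$\delta_i^NL_j-\delta_j^NL_i$ is a combination of the $L_k$ with coefficients of
order less than $N$.

All relations among the symbols $y_i^N$ are generated by these pairwise relations.
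So whenever the top symbols in a sum $\sum Q_iL_i$ cancel, the sum can be rewritten
with coefficients of lower order. Hence
$\operatorname{gr}\mathcal I=(y_1^N,\dots,y_n^N)$, and
$\mathcal D/\mathcal I=\mathcal O\otimes V_n$.

The ideal $\mathcal I$ is $S_n$-stable. For $g\in V_{n-1}$ it therefore contains
\[
s_i\cdots s_{n-1}\,g(Y_1,\dots,Y_{n-1})L_n=\Bs_ig-x_i\,\As_ig.
\]
By \eqref{Y}, the argument of $\mu$ on the right side of \eqref{P} is thus the class
of $\delta_ig$ in $\mathcal D/\mathcal I$. So \eqref{P} is compatible. Its solutions
are the $\mathcal D$-linear maps from $\mathcal D/\mathcal I$ to holomorphic
functions, and these correspond to the solutions of \eqref{Ei}. \qed

\subsection{Proof of Lemma \ref{ode}}\label{pfode}
Put $v_{-1}=0$. The formal equation is
\begin{equation}\label{rec}
(\lambda-L)\,v_{m+1}=(u\partial_u+m+\Omega-\gamma)\,v_m.
\end{equation}
It determines $(1-P)v_{m+1}$ from $v_m$, and it requires
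\[
(u\partial_u+m+P\Omega-\gamma)\,Pv_m=-P\Omega\,(1-P)v_m.
\]
This equation for $Pv_m$ has a regular singular point at $u=0$. By the hypothesis on
eigenvalues, it has a unique holomorphic solution near $u=0$ for $m\ge1$. For $m=0$
it has a unique holomorphic solution with initial value $v$. These solutions extend
to $\mathcal U$ along the segments $[0,u]$.

Write $X=e^{\lambda\xi}\xi^\gamma\bigl(\sum_{m\le M}v_m\xi^{-m}+r\bigr)$. The equation
becomes
\[
r'=(L-\lambda)r+\xi^{-1}(\Omega-\gamma)r+e,\qquad
e=\xi^{-M-1}(\lambda-L)v_{M+1}.
\]
For each eigenvalue $\lambda'\ne\lambda$, choose $d_{\lambda'}\in\C$ with
$\Re((\lambda'-\lambda)d_{\lambda'})>0$ and $\Re(d_{\lambda'}e^{-\ii\varphi})>0$.
Define an operator $J$ on the spectral components by
\[
(Jh)_{\lambda'}(\xi)=-\int_\xi^\infty
e^{(\lambda'-\lambda)(\xi-\xi')}\,h_{\lambda'}(\xi')\,d\xi'.
\]
The path is $\xi+d_{\lambda'}\mathbb R_{\ge0}$ for $\lambda'\ne\lambda$, and
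$\xi\cdot[1,\infty)$ for $\lambda'=\lambda$. All these paths stay in $H_R$, and
$|\xi'|\ge c|\xi|$ on them for a constant $c>0$. If $|h|\le|\xi|^{-M-1}$ on $H_R$,
then
\[
|Jh|\le\bigl(C_1/M+C_2(M)/R\bigr)\,|\xi|^{-M},
\]
where $C_1$ does not depend on $M$.

Take first $M$ and then $R$ large. The map
$r\mapsto J(\xi^{-1}(\Omega-\gamma)r+e)$ is then a contraction for the norm
$\sup_{H_R}|\xi^Mr|$, uniformly in the parameters. Its fixed point solves the
equation for $r$, obeys the required bound, and is holomorphic in the parameters.
The bounds for smaller $M$ follow.

Conversely, every solution $r=O(\xi^{-M})$ satisfies the integral equation. This
shows that $X$ is independent of $M$, and it proves the last assertion. The same
uniqueness argument works on $Re^{\ii\varphi}+\Sigma$, where $\Sigma$ is the cone
spanned by $e^{\ii\varphi}$ and the $d_{\lambda'}$. For large $R$, this set lies in
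the half-planes for all nearby values of $\varphi$. So $X$ is locally constant in
$\varphi$. \qed

\subsection{Proof of Proposition \ref{lead}}\label{pflead}
Put $u=u_{\bt,0}\prod_i\xi_i^{\gamma_i}$ and $f=e^{\kappa\sum\eta_j}u$, and extend
$f$ symmetrically. We have $s_{ij}\pi_i^mf=\pi_j^mf$. Induction on $m$ gives
\[
\frac{\pi_i^mf}f=\eta_i^m
+m\eta_i^{m-1}\Bigl(\frac{\delta_iu}u+\frac{m-1}{2\kappa}\Bigr)
+\theta\sum_{j\ne i}\frac{x_i}{x_i-x_j}
\sum_{k=0}^{m-1}\eta_i^{m-1-k}\bigl(\eta_i^k-\eta_j^k\bigr),
\]
modulo terms of degree at most $m-2$ in $\xi$. The same formula holds for $U_i$,
with $x_j$ in the numerator.

Insert \eqref{asym} in \eqref{Ei}, and compare the terms of degree $N-1$. We have
$\eta_j^N=x_j\eta_j^p$ for all $j$, so $u_{\bt,1}$ drops out. For $i\in E$ we obtain
\[
\kappa\,\frac{\delta_iu}u=\mathrm{const}
+\theta\sum_{j\ne i}\Bigl(\frac{\eta_i}{\eta_i-\eta_j}-\frac{\kappa x_i}{x_i-x_j}\Bigr).
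\]
For $p=1$ and $i\notin E$ we obtain
\[
\frac{\delta_iu}u=-a_1-\theta\sum_{j\in E}\frac{x_j}{x_i-x_j}.
\]
The function $W_\bt$ satisfies the same equations up to additive constants. So in
these cases $\delta_i\log(u_{\bt,0}/W_\bt)$ is constant. The constant is zero,
because the ratio is holomorphic at $z=0$ with value $1$. Finally, a function of $z$
that depends on at most one $x_i$ is constant. \qed

\subsection{Proof of Theorem \ref{unif}}\label{pfunif}
Let $S_\varepsilon$ be the closed sector in the theorem. On it,
$\Re(\xi_i-\lambda_\tau\xi_i)\ge c|\xi_i|$ for all types $\tau\ne1$, with a constant
$c>0$.

\emph{Step 1.} Call $a$ good if it satisfies \eqref{nA} and
$a_r-1-\theta(i-1)\ne0$ for all $r$ and all $i\le n$. Assume that $a$ is good and
that $x\in S_\varepsilon\cap D^\bl_{\varepsilon'}$. Put $G=\prod_iA(y_i-1)$. The
operator $G(Y)$ multiplies $C_\lambda$ by
$\prod_{i,r}(a_r-1-\theta(i-1)+\lambda_i)$. Hence
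\[
G(Y)\,F(a-1;b;x)=F(a;b;x)\prod_{i,r}\bigl(a_r-1-\theta(i-1)\bigr).
\]
The polynomial $G$ has degree $p$ in each variable, so the rescaling does not
affect it. Apply Corollary \ref{corF} and Proposition \ref{vec} to the left side.

Let $\bt\ne\mathbf1=(1,\dots,1)$, and let $i$ be the first index with
$\tau_i\ne1$. The exponents $\gamma_j$ with $j<i$ are the same for $\bt$ and
$\mathbf1$. So, relative to the prefactor for $\mathbf1$, the term $\bt$ is
$O(|\xi_i|^Ce^{-c|\xi_i|})$.

It follows that $F(a;b;x)$ has an expansion of the form \eqref{asym} with
$\bt=\mathbf1$. Its coefficients are holomorphic on $Z$, and it is uniform with no
lower bound on $|x_n/x_1|$. Corollary \ref{corF} for the parameters $a$, together
with Proposition \ref{lead}, identifies the leading term as $f_0\Pi$. Here we use
$\gamma_i=\nu+\theta(\kappa-1)(i-1)$.

By symmetry, the theorem holds for good $a$ at all points of $S_\varepsilon$ with
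$|x_i-x_j|\ge\varepsilon'\max(|x_i|,|x_j|)$ for $i\ne j$.

\emph{Step 2.} Let $x\in S_\varepsilon$ be arbitrary, and let $a$ lie in a bounded
set. Put
\[
x_j(w)=x_j\,e^{jw},\qquad a_r(w)=a_r+rw,\qquad |w|\le w_0=\varepsilon/2n.
\]
Then $x(w)\in S_{\varepsilon/2}$. There is a bounded number of values of $w$ for
which $a(w)$ is not good or two of the $x_j(w)$ coincide. So we can choose a circle
$|w|=\mathrm{const}\le w_0/2$ whose distance from these values is bounded below
uniformly. We make the choice depend only on $a$ and on the ratios of the $x_j$.

Step 1 applies uniformly on this circle. The function $F/\Pi$ is holomorphic in $w$,
so its value at $w=0$ is its mean over the circle. Averaging the expansions of
Step 1 gives the required expansion, with homogeneous coefficients $f_m$. They are
holomorphic by induction on $m$, being locally uniform limits:
\[
f_m(x)=\lim_{t\to+\infty}t^m\Bigl((F/\Pi)(t^\kappa x)-\sum_{j<m}t^{-j}f_j(x)\Bigr).
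\]
The right side of \eqref{f0} is entire in $a$, so averaging preserves it. \qed

\appendix

\section{Connection coefficients in one variable}

We prove Proposition \ref{classical}. By continuity, we may assume that $a$ and $b$
are generic. The statement is invariant under $x\mapsto xe^{2\pi\ii}$,
$l\mapsto l+4$, so we may assume $0\le l\le3$. Put $\Theta_j=(2l+1)\pi/4+2\pi j$,
and write $\arg x=\Theta_0+\chi$. A solution with the expansion of $\psi^l_\tau$
throughout $|\chi|\le\kappa\pi/2$ equals $\psi^l_\tau$. Set
\[
E_j=(2\pi)^{(1-\kappa)/2}\kappa^{-1/2}e^{2\pi\ii j\nu/\kappa}\,\psi^l_\zeta,\qquad
\zeta=e^{2\pi\ii j/\kappa}.
\]

We label solutions by periodic factors in a Barnes integral, as in \cite{Me,TV}. Let
\[
g(t)=\frac{\prod_r\Gamma(t+a_r)}{\Gamma(t+1)\prod_s\Gamma(t+b_s)},\qquad
w(T)=(1-T)\frac{\prod_s(1-Te^{2\pi\ii b_s})}{\prod_r(1-Te^{2\pi\ii a_r})}
=\sum_{m\ge0}w_mT^m.
\]
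For a rational function $Q$, put
\[
I[Q]=\int g(t)\,x^t\,\frac{Q(e^{2\pi\ii t})}{w(e^{2\pi\ii t})}\,dt.
\]
The contour begins and ends at $+\infty$. It encircles clockwise the poles of
$\Gamma(-t)\prod_s\Gamma(1-b_s-t)$, and no pole of $g$. Then
\[
I[T^jw]=0,\qquad I[w/(1-T)]=g(0)\,F.
\]
Put $G_j=I[T^j]$ and $H_{r,j}=I[T^j/(1-Te^{2\pi\ii a_r})]$. By the reflection
formula,
\[
G_j=(2\pi)^{1-\kappa}e^{\pi\ii\nu}\,
G^{N,0}_{p,N}\Bigl(xe^{\pi\ii(2j-\kappa)}\,\Big|\,
\genfrac{}{}{0pt}{}{1-a}{0,\ 1-b}\Bigr),
\]
and $H_{r,j}$ is a multiple of a function $G^{N,1}_{p,N}$. Meijer's expansions of
these two functions \cite{Me}, \cite[Section 5.7]{Lu} say the following.
\begin{itemize}
\item[(a)] The function $G_j$ has the same asymptotic series as $E_j$ for
$\Theta_j+\chi$ in a neighbourhood of $[0,2\kappa\pi]$.
\item[(b)] For $\kappa\pi/2<\Theta_j+\chi<3\kappa\pi/2+2\pi$, the function $H_{r,j}$
is asymptotic to $2\pi\ii$ times the series of residues of its integrand at
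$t=-a_r,-a_r-1,\dots$.
\end{itemize}

Define $j_0$ by $\kappa\pi<\Theta_{j_0}<\kappa\pi+2\pi$. Then $0\le j_0\le\kappa$.
By (b), $H_{r,j_0}$ is a multiple of $\psi^l_{\alg r}$. Partial fractions give
\[
\frac w{1-T}=\sum_{j=0}^{\kappa-1}h_jT^j
+\sum_r\frac{d_r\,T^{j_0}}{1-Te^{2\pi\ii a_r}},\qquad h_j=h_j^+\quad(j<j_0).
\]
Hence $g(0)F=\sum_jh_jG_j+\sum_rd_rH_{r,j_0}$. The leading term of $d_rH_{r,j_0}$ is
\[
2\pi\ii\operatorname*{Res}_{t=-a_r}\frac{g(t)\,x^t}{1-e^{2\pi\ii t}}
=g(0)\,c^l_{\alg r}\,x^{-a_r}.
\]

Let $0\le j<j_0$. Let $m_0$ be the largest $m\ge0$ such that $m=0$ or
$\Theta_j+\pi m<\kappa\pi/2$. Note that $j+m_0<j_0$. We claim that
\begin{equation}\label{EG}
E_j=\sum_{m=0}^{m_0}w_m\,G_{j+m}.
\end{equation}
For $\Theta_j>\kappa\pi/2$ this follows from (a). So let $\Theta_j<\kappa\pi/2$.
For $0<m<\kappa$, the exponential of $E_j$ strictly dominates that of $E_{j+m}$
whenever
\begin{equation}\label{dom}
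0<\Theta_j+\chi+\pi m<\kappa\pi.
\end{equation}
We split the interval $|\chi|\le\kappa\pi/2$ into two ranges.

If $\Theta_j+\chi\ge0$, then (a) applies to every term of \eqref{EG}, and
\eqref{dom} holds for $1\le m\le m_0$. So the sum has the expansion of $E_j$.

If $\Theta_j+\chi\le0$, subtract $I[T^jw]=0$. The sum becomes a combination of the
$G_{j+m}$ with $m_0<m\le\kappa$ and of the $H_{r,j_0}$. Statements (a) and (b) apply
to all of them. The terms with $m<\kappa$ are negligible by \eqref{dom}. The terms
$H_{r,j_0}$ are negligible because $|\Theta_j+\chi|<\kappa\pi/2$. The remaining term
$G_{j+\kappa}$ gives a constant multiple of the expansion of $E_j$. The two ranges
have a common ray, so the constant is $1$. This proves \eqref{EG}.

For $m\ge1$, the condition $\Theta_{j-m}+\pi m<\kappa\pi/2$ is equivalent to
$m>m(\Theta_j)$. For $m\le j$ it implies $m(\Theta_{j-m})=0$. Also
$m(\Theta_j)\le j$ and $h_j^+=w_0+\dots+w_j$. Comparing the coefficients of each
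$G_j$, we obtain from \eqref{EG}
\[
\sum_{0\le j<j_0}h_j^+\,G_j=\sum_{0\le j<j_0}h^+_{m(\Theta_j)}\,E_j.
\]

Finally, complex conjugation of $a,b,x$ changes the sign of $\Theta$. Up to
constants, it exchanges the $G_j$ with $0\le j<j_0$ and those with
$j_0\le j<\kappa$. So the latter are combinations of the $\psi^l_\zeta$ with
$\Theta<0$. This proves \eqref{calg}, and it proves \eqref{cexp} for $\Theta>0$.
The same conjugation gives \eqref{cexp} for $\Theta<0$. \qed

\end{document}
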